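\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\U}{{\rm U}}
\newcommand{\Cl}{{\rm Cl}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\ot}{\otimes}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
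\newcommand{\br}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\title{\Large\bf Blocks and irreducible representations of\\
centrally extended Lie superalgebra $\psl(2|2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The finite-dimensional irreducible representations of the centrally extended
Lie superalgebra $\psl(2|2)$ were classified by Matsumoto and Molev. We describe
all finite-dimensional representations, with an arbitrary action of the center,
by giving a quiver with relations for every block. For a nonzero central character
this yields a complete list of indecomposable modules. We also classify the
irreducible representations of arbitrary dimension with a nonzero nilpotent central
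character in terms of irreducible representations of $\sll(2)\oplus\sll(2)$.
\end{abstract}

\section{Introduction}

The Lie superalgebra
\[
\g=\psl(2|2)\ltimes\CC^3
\]
governs the spin chains of the planar AdS/CFT correspondence and the
one-dimensional Hubbard model; see Beisert \cite{b1,b2}. Its center has a basis
$C,K,P$, and we write a character of the center as $\chi=(c,k,p)$.
The group ${\rm SL}(2)$ acts on $\g$ by automorphisms which preserve $C^2-PK$ and
fix the subalgebra $\kk=\sll(2)\oplus\sll(2)$. Twisting by them, we may assume that
\begin{equation}\label{chi}
\chi=0\qquad\text{or}\qquad \chi=(c,0,1),
\end{equation}
where $c$ matters only up to sign. For $c\ne0$ the character $(c,0,1)$ is conjugate to
$(c,0,0)$, so the irreducible modules come from $\sll(2|2)$. The nilpotent
character $(0,0,1)$ was treated by Matsumoto and Molev \cite{mm}. They proved
that its finite-dimensional irreducible modules, without repetitions, are the Kac modules
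$K(m,n)$ with $m\ne n$ and certain modules $S_n$ of dimension $8(n+1)(n+2)$, where
$m,n\in\ZZ_+=\{0,1,\dots\}$. They also showed that
\begin{equation}\label{mm}
K(n,n)\cong S_n\oplus S_{n-1},\qquad S_{-1}=0.
\end{equation}
We extend this classification in two directions. Theorem~A drops irreducibility
and all conditions on the center. Theorem~B drops finite dimensionality.

Modules are $\ZZ_2$-graded, morphisms are even, and $\Pi$ is the parity shift.
The finite-dimensional modules form two copies of the category of ungraded
finite-dimensional modules, exchanged by $\Pi$. We work with one copy. It is the direct
sum of the categories $\Fc_\chi$ of modules on which $C-c$, $K-k$ and $P-p$ are
nilpotent. Call a weight $[m,n]\in\ZZ_+^2$ {\em atypical} for the character
\eqref{chi} if $\pm2c$ equals $m-n$ or $m+n+2$, and {\em typical} otherwise.

The answer involves three algebras; paths are composed from right to left.
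For $I=\ZZ$ or $\ZZ_+$, let $\Ac_I$ be the $\CC[t]$-algebra given by the quiver
with vertex set $I$, arrows $x:i\to i+1$ and $y:i+1\to i$, and relations
\begin{equation}\label{relA}
x^2=y^2=0,\qquad xy+yx=t\quad\text{at each vertex with two neighbors.}
\end{equation}
Next, let $W$ be a symplectic plane with a basis $w_\pm$, $\br{w_+}{w_-}=1$.
Define a symmetric form on $W$ with values in $R=\CC[C,K,P]$ by
\[
Z(w_+,w_+)=K,\qquad Z(w_+,w_-)=-C,\qquad Z(w_-,w_-)=P.
\]
Let $\Bc$ be the $R$-algebra given by the quiver
\[
0\ \underset{v}{\overset{u}{\rightleftarrows}}\ 1\
\underset{y}{\overset{x}{\rightleftarrows}}\ 2\
\underset{y}{\overset{x}{\rightleftarrows}}\ 3\
\underset{y}{\overset{x}{\rightleftarrows}}\ \cdots
\]
in which $x_w,y_w$ depend linearly on $w\in W$ and $u_w,v_w$ depend quadratically
on $w$. Thus each letter $x,y$ stands for two arrows, and each letter $u,v$ for three.
The relations are
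\begin{alignat}{2}
x_wx_w=y_wy_w&=0,\qquad x_wu_w=v_wy_w=0,\label{B1}\\
x_wy_{w'}+y_{w'}x_w&=Z(w,w')&&\text{at the vertices }i\geqslant2,\label{B2}\\
u_wv_{w'}&=\br{w}{w'}\big(Z(w,w')-y_{w'}x_w\big)\qquad&&\text{at the vertex }1,\label{B3}\\
v_wu_{w'}-v_{w'}u_w&=-\br{w}{w'}\,Z(w,w')&&\text{at the vertex }0.\label{B4}
\end{alignat}

\begin{thmA}
Let $\chi$ be as in \eqref{chi}. Each typical weight $[m,n]$ gives a block of
$\Fc_\chi$ with the single irreducible object $K(m,n)$. This block is equivalent to the
category of finite-dimensional spaces with three commuting nilpotent operators.
If $2c\notin\ZZ$, there are no other blocks. If $2c\in\ZZ$, there is exactly one more.
It is equivalent to the category of finite-dimensional modules over
\begin{enumerate}
\item $\Ac_{\ZZ}[t_1,t_2]$ with $t,t_1,t_2$ nilpotent, if $c\ne0$;
\item $\Ac_{\ZZ_+}[t_1,t_2]$ with $t,t_1,t_2$ nilpotent, if $\chi=(0,0,1)$;
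\item $\Bc$ with $C,K,P$ nilpotent, if $\chi=0$.
\end{enumerate}
In the first two cases $t,t_1,t_2$ correspond to $C^2-PK-c^2$, $C-c$ and $P-1$.
\end{thmA}

When the center acts by a nonzero character, Theorem~A gives a list of all
indecomposable modules (Corollary~\ref{cor:ind}). When it acts by zero, the last
block is wild, so a presentation has to take the place of a list.

Now let $V$ be an irreducible $\kk$-module of any dimension, regarded as even.
The two Casimir elements of $\kk$ act on $V$ by scalars $a^2$ and $b^2$, normalized
so that $a=m+1$ and $b=n+1$ for the module of highest weight $[m,n]$.
Let $K(V)$ be the Kac module with $\chi=(0,0,1)$. For $a^2=b^2\ne0$ we construct a
canonical decomposition $K(V)=S(a,V)\oplus S(-a,V)$. Put
\[
\Theta=\{a\in\CC\ |\ {\rm Re}\,a>\tfrac12\}\cup
\{a\in\CC\ |\ {\rm Re}\,a=\tfrac12,\ {\rm Im}\,a\geqslant0\}.
\]

\begin{thmB}
Up to parity shift, the irreducible representations of $\g$ with
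$C\mapsto0$, $K\mapsto0$, $P\mapsto1$ are
\begin{enumerate}
\item the modules $K(V)$, where $V$ is irreducible and $a^2\ne b^2$;
\item the modules $S(-a,V)$, where $V$ is irreducible and nontrivial,
$a^2=b^2$ and $a\in\Theta$.
\end{enumerate}
Apart from those induced by isomorphisms of $\kk$-modules, the only isomorphisms between
these modules and their parity shifts are
$S(-\frac12,V)\cong\Pi S(-\frac12,T_{-1/2}V)$, where $T_{-1/2}$ is the translation functor
defined in Sec.~\ref{sec:irr}.
\end{thmB}

For finite-dimensional $V$ this is the list of \cite{mm}: the module $S_n$ arises
from the highest weight $[n+1,n+1]$. Chen and Mazorchuk \cite[Theorem~A]{cm}
proved that, for a Lie superalgebra of type~I, taking the top of the Kac module is a
bijection from the irreducible modules over the even part to the irreducible supermodules.
Their theorem covers the characters $(c,0,0)$. It does not apply to $(0,0,1)$, where
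\eqref{mm} shows that its conclusion fails. Theorem~B supplies this remaining case.
Like their result, it is a reduction to irreducible $\kk$-modules, which we do not classify.

Several parts of Theorem~A have predecessors. Germoni \cite{ger} described the
singly atypical blocks of special linear Lie superalgebras, and we claim no novelty for
the specialization of part~1 to $\sll(2|2)$. G\"otz, Quella and Schomerus \cite{gqs}
gave the layers of the projective covers over $\psl(2|2)$, from which the quiver of $\Bc$
can be read off. Kashuba and Serganova \cite{ks} studied, with arbitrary action of the
center, the subcategories of $\g$-modules admitting a short or very short grading.
To our knowledge, the description of the whole of $\Fc_\chi$ for $c^2=pk$ is new.

We use two tools. For $\chi\ne0$ we split off a Clifford algebra, as in the
decoupling of free fermions \cite{gs} and the construction of minimal finite
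$W$-superalgebras \cite{zs}. The remaining generators act on Kac modules by one short
formula. The blocks then turn out to be orders of the kind attached to Brauer
trees \cite{gr}, and Theorem~B follows by a version of the translation principle \cite{bg}.
For $\chi=0$ we use an ${\rm SL}(2)$-covariant form of the step operators of
Mickelsson \cite{mi}, which also underlie \cite{mm}.

Sec.~\ref{sec:ce} fixes a presentation of $\g$. Theorem~A is proved in Sec.~\ref{sec:fd}
and Theorem~B in Sec.~\ref{sec:irr}. Appendix~\ref{app:step} contains the relations
for the step operators, and Appendix~\ref{app:pr} derives \eqref{B1}--\eqref{B4} from them.

\section{Central extension of Lie superalgebra $\psl(2|2)$}\label{sec:ce}

Let $A$ and $B$ be two more symplectic planes, with bases satisfying
$\br{\xi_1}{\xi_2}=\br{\eta_1}{\eta_2}=1$. In any symplectic plane
\begin{equation}\label{pl}
\br{w}{w''}\,w'-\br{w}{w'}\,w''=\br{w'}{w''}\,w.
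\end{equation}
We have $\kk=\sll(A)\oplus\sll(B)$. The first summand is spanned by the operators
\[
J(\xi,\xi'):\ \xi''\mapsto\tfrac12\big(\br{\xi}{\xi''}\,\xi'+\br{\xi'}{\xi''}\,\xi\big),
\]
and the second by the analogous operators $J'(\eta,\eta')$. The odd part of $\g$ is the
$\kk$-module $A\ot B\ot W$, and its elements $Q(\xi,\eta,w)$ satisfy
\begin{multline}\label{QQ}
[Q(\xi,\eta,w),Q(\xi',\eta',w')]=\br{\eta}{\eta'}\br{w}{w'}\,J(\xi,\xi')\\
-\br{\xi}{\xi'}\br{w}{w'}\,J'(\eta,\eta')+\br{\xi}{\xi'}\br{\eta}{\eta'}\,Z(w,w').
\end{multline}
In the notation of \cite{mm}, the elements $J(\xi_1,\xi_1)$, $J(\xi_1,\xi_2)$,
$J(\xi_2,\xi_2)$ are $E_{12}$, $-h_1/2$, $-E_{21}$, and similarly for $J'$ with
$E_{34},h_3,E_{43}$. For $(r,s)=(1,1),(1,2),(2,1),(2,2)$ the elements
$Q(\xi_r,\eta_s,w_+)$ are $E_{14},-E_{13},E_{24},-E_{23}$, and the elements
$Q(\xi_r,\eta_s,w_-)$ are $E_{32},E_{42},-E_{31},-E_{41}$.
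The automorphisms used in the Introduction come from ${\rm SL}(W)$.
The Casimir elements of $\kk$ are
\[
\Omega_1=(h_1+1)^2+4E_{21}E_{12},\qquad \Omega_2=(h_3+1)^2+4E_{43}E_{34}.
\]

Let $\g_+$ be the span of the $Q(\xi,\eta,w_+)$ and let $\bb=\kk\oplus\CC^3\oplus\g_+$.
Given a character $\chi$ with $k=0$ and a $\kk$-module $V$, let $\g_+$ act on $V$ by zero and
the center by $\chi$. The {\em Kac module} is $K(V)=\U(\g)\ot_{\U(\bb)}V$.
For $V=L^0(m,n)=S^mA\ot S^nB$ we denote it by $K(m,n)$. As a $\kk$-module,
$K(V)\cong\Lambda(A\ot B)\ot V$. Since $\g_+$ acts nilpotently, every finite-dimensional
irreducible module with character $\chi$ is a quotient of some $K(m,n)$.

\section{Finite-dimensional representations}\label{sec:fd}

\subsection{Clifford reduction}

Suppose that $P=1$. The elements $\psi(\xi,\eta)=Q(\xi,\eta,w_-)$ generate a Clifford
algebra $\Cl$. We identify it with $\End\Sigma$, where $\Sigma=A\oplus B$, by letting
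$\psi(\xi,\eta)$ act as the operator
\[
\ga(\xi,\eta):\qquad \xi'\mapsto\br{\xi}{\xi'}\,\eta,\qquad
\eta'\mapsto-\br{\eta}{\eta'}\,\xi .
\]
Let $\Gamma\in\Cl$ be $1$ on $A$ and $-1$ on $B$, and let $j,j'\in\Cl$ be the operators
by which $J,J'$ act on $\Sigma$. The elements $\bar J=J-j$ and $\bar J'=J'-j'$ commute with
$\Cl$ and span a copy $\bar\kk$ of $\kk$. We will use the abbreviation
\[
\psi(J\xi,\eta)=\psi(\xi_1,\eta)\,J(\xi,\xi_2)-\psi(\xi_2,\eta)\,J(\xi,\xi_1),
\]
its analogue $\psi(\xi,J'\eta)$, and the same expressions with $\bar J$ or $j$ in place of $J$.
Evaluation on $A$ and on $B$ gives, for $\psi=\psi(\xi,\eta)$ and $\psi'=\psi(\xi',\eta')$,
\begin{align}
\Gamma(\psi\psi'-\psi'\psi)&=-2\br{\eta}{\eta'}\,j(\xi,\xi')+2\br{\xi}{\xi'}\,j'(\eta,\eta'),
\label{cl1}\\
\psi(j\xi,\eta)-\psi(\xi,j'\eta)&=\tfrac32\,\psi\,\Gamma.\label{cl2}
\end{align}
Set
\[
G(\xi,\eta)=\Gamma\Big(Q(\xi,\eta,w_+)-\psi(\bar J\xi,\eta)+\psi(\xi,\bar J'\eta)+C\psi\Big)
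+\tfrac12\,\psi .
\]
By \eqref{QQ}, the anticommutator of the expression in parentheses with $\psi'$ is
$\br{\eta}{\eta'}j(\xi,\xi')-\br{\xi}{\xi'}j'(\eta,\eta')$. Hence $G(\xi,\eta)$ commutes with
$\Cl$, by \eqref{cl1}. It follows that $\U(\g)/(P-1)=\Cl\ot\Wc$, where the
centralizer $\Wc$ of $\Cl$ is generated by $\bar\kk$, the $G(\xi,\eta)$, $C$ and $K$.
The functor $M\mapsto M^\flat=\Hom_{\Cl}(\Sigma,M)$ is an equivalence from $\g$-modules with
$P=1$ to $\Wc$-modules.

For a $\kk$-module $V$ define a $\kk$-endomorphism $D$ of $\Sigma\ot V=(A\ot V)\oplus(B\ot V)$.
On the two summands it is given, in the chosen bases, by the matrices
\[
D_A=\begin{pmatrix}1+h_1&2E_{21}\\2E_{12}&1-h_1\end{pmatrix},\qquad
D_B=\begin{pmatrix}1+h_3&2E_{43}\\2E_{34}&1-h_3\end{pmatrix}.
\]
Equivalently,
\begin{equation}\label{DJ}
\tfrac12(1-D_A)(\xi\ot z)=\xi_1\ot J(\xi,\xi_2)z-\xi_2\ot J(\xi,\xi_1)z,
\end{equation}
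and similarly for $D_B$.

\begin{prop}\label{prop:G}
Let $\chi=(c,0,1)$. There is a natural isomorphism $K(V)^\flat\cong\Sigma\ot V$ under which
$\bar\kk$ acts diagonally, the parity operator is $\Gamma$, and
\begin{equation}\label{G}
G=-\tfrac12\,(D\ga+\ga D)+c\,\ga\,\Gamma .
\end{equation}
Here $G$ and $\ga$ have the same arguments $(\xi,\eta)$.
\end{prop}

\begin{proof}
We have $K(V)=\Cl\ot V=\Sigma\ot\Sigma^*\ot V$. An element of $\Wc$ is determined on it by
its values on $1\ot V$. Since $\bar J(1\ot z)=1\ot Jz-j\ot z$, the algebra $\bar\kk$ acts
diagonally on $\Sigma^*\ot V$. By \eqref{cl2},
\[
G(1\ot z)=\Big(\Gamma\big(-\psi(J\xi,\eta)+\psi(\xi,J'\eta)+c\,\psi\big)-\psi\Big)\ot z,
\]
where $J$ and $J'$ now act on $z$. Identify $\Sigma$ with $\Sigma^*$ by
$\xi\mapsto\br{\xi}{\cdot}$ and $\eta\mapsto\br{\eta}{\cdot}$. Right multiplications by
$\psi$ and $\Gamma$ then become $\ga$ and $\Gamma$. Thus on $\Sigma\ot V$
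\[
G=\big(-\ga(J\xi,\eta)+\ga(\xi,J'\eta)+c\,\ga\big)\Gamma-\ga .
\]
By \eqref{DJ}, on $A\ot V$ we have $\ga(J\xi,\eta)=\frac12\ga(D-1)$ and
$\ga(\xi,J'\eta)=\frac12(1-D)\ga$. On $B\ot V$ the two right hand sides are interchanged.
Substitution gives \eqref{G}.
\end{proof}

Suppose that $\Omega_1=a^2$ and $\Omega_2=b^2$ on $V$, and let $\bar\Omega_1,\bar\Omega_2$ be
the Casimir elements of $\bar\kk$. Multiplying the matrices, we find that on $A\ot V$
\begin{equation}\label{D}
D^2=a^2,\qquad \bar\Omega_1=a^2+1+2D,\qquad \bar\Omega_2=b^2,\qquad Dj+jD=2\bar J.
\end{equation}
Here $j$ acts on the factor $A$. Symmetric formulas hold on $B\ot V$.
Note also that $D_A$ is a scalar only if $\sll(A)V=0$, and then $D_A=1$.

\subsection{Kac modules}\label{sub:kac}

Let $\chi=(c,0,1)$, $V=L^0(m,n)$, $a=m+1$ and $b=n+1$. We label irreducible
$\bar\kk$-modules by the dimensions of their two factors and call these labels {\em types}.
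The eigenspaces of $D$ give
\[
K(m,n)^\flat=A_+\oplus A_-\oplus B_+\oplus B_-,
\]
where $A_\pm$ has eigenvalue $\pm a$ and type $(a\pm1,b)$, while $B_\pm$ has eigenvalue $\pm b$
and type $(a,b\pm1)$. We have $A_-=0$ if $a=1$, and $B_-=0$ if $b=1$.
The images of a nonzero $A_\ve$ under the $\ga(\xi,\eta)$ span $B\ot V$, and likewise with
$A$ and $B$ interchanged. So $\ga$ has nonzero components in both directions between any nonzero
$A_\ve$ and $B_{\ve'}$. By \eqref{G}, the components of $G$ are those of $\ga$ multiplied by
\begin{equation}\label{fac}
c-\tfrac12(\ve a+\ve'b)\ \ \text{for }A_\ve\to B_{\ve'},\qquad
-c-\tfrac12(\ve a+\ve'b)\ \ \text{for }B_{\ve'}\to A_\ve .
\end{equation}
In particular, typical Kac modules are irreducible.

Let $d=2c\in\ZZ_+$. If $d=0$, put $I=\ZZ_+$ and $K_i=K(i,i)$. If $d>0$, put $I=\ZZ$ and
number the atypical Kac modules $K_i$ in the following order of the pairs $(a,b)$:
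\[
\dots,(d+2,2),(d+1,1),\ (d-1,1),(d-2,2),\dots,(1,d-1),\ (1,d+1),(2,d+2),\dots
\]
The middle segment is empty for $d=1$.

\begin{lem}\label{lem:kac}
The finite-dimensional irreducible modules with character $\chi$ are, without repetitions,
the typical Kac modules and modules $L_i$, $i\in I$, such that $[K_i]=[L_{i-1}]+[L_i]$.
If $d=0$, then $L_i=S_i$ and $L_{-1}=0$. In each reducible $K_i$ there are nonzero $A_\ve$ and
$B_{\ve'}$ which lie in different composition factors and satisfy $\ve a+\ve'b=\pm d$.
\end{lem}

\begin{proof}
For $d=0$, \eqref{fac} shows that $K_i^\flat$ is the direct sum of the submodules
$A_+\oplus B_+$ and $A_-\oplus B_-$. The claims follow from \eqref{mm} and the
classification in \cite{mm}.

For $d>0$, \eqref{fac} shows that $K_i^\flat$ is a non-split extension of two irreducible modules:
\[
\begin{array}{c|ccc}
&\text{socle}&\text{top}&\text{pair}\\ \hline
a-b=d&A_+\oplus B_+&A_-\oplus B_-&A_-,\ B_+\\
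a+b=d&A_+\oplus B_-&A_-\oplus B_+&A_+,\ B_+\\
b-a=d&A_-\oplus B_-&A_+\oplus B_+&A_+,\ B_-
\end{array}
\]
The tops of distinct Kac modules, typical ones included, have distinct sets of types. The socle
of $K_i$ has the same types as the top $L_{i-1}$ of $K_{i-1}$. Every irreducible module is the top
of a Kac module, so this socle is $L_{i-1}$.
\end{proof}

\subsection{Projective modules}

We first remove two of the three central parameters. Let $\chi=(c,0,1)$ and $M\in\Fc_\chi$.
The operator $P$ on $M$ has a unipotent square root. Redefine the action of the odd generators by
\[
w_-\mapsto P^{-1/2}w_-,\qquad w_+\mapsto P^{1/2}w_++(C-c)P^{-1/2}w_- .
\]
This substitution is symplectic, and it replaces $(C,K,P)$ by $(c,-t,1)$, where $t=C^2-PK-c^2$.
It can be inverted once $t_1=C-c$ and $t_2=P-1$ are known. Thus an object of $\Fc_\chi$ is the
same as a finite-dimensional module with $(C,K,P)=(c,-t,1)$ and $t$ nilpotent, together with two
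commuting nilpotent endomorphisms $t_1,t_2$.

Accordingly, for $\chi=(c,0,1)$ let $\Oc=\CC[[t]]$, made into an $R$-algebra by
$(C,K,P)\mapsto(c,-t,1)$. For $\chi=0$ let $\Oc=\CC[[C,K,P]]$. Let $\Cc$ be the category of
$\Oc\ot_R\U(\g)$-modules which are finitely generated over $\Oc$ and locally finite over $\kk$.
For $\la=[m,n]$ the exact functor $M\mapsto M_\la=\Hom_\kk(L^0(\la),M)$ is represented by
\[
\Pc(\la)=\Oc\ot_R\U(\g)\ot_{\U(\kk)}L^0(\la),
\]
which is free of finite rank over $\Oc$. Since $\Oc$ is complete and local, $\Cc$ is a
Krull--Schmidt category, and each irreducible object $L$ has a projective cover $\Pc_L$ with a
local endomorphism ring.

Write $e_LM=\Hom(\Pc_L,M)$. Let $e_{L'}\Hc e_L$ be the space of natural transformations
$e_LM\to e_{L'}M$. It equals $\Hom(\Pc_{L'},\Pc_L)$ and is free over $\Oc$. By Morita theory, the
finite-dimensional objects of $\Cc$ are equivalent to the finite-dimensional modules over
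$\Hc=\bigoplus e_{L'}\Hc e_L$. It remains to compute $\Hc$.

Let $\Oc'=\CC[[s]]$ and let $F$ be its field of fractions. Let $\wt K(\la)$ be the Kac module over
$\Oc'$ with the character $(c+s,0,1)$ if $\chi\ne0$, and $(s,0,0)$ if $\chi=0$. In the first case
we twist it by $w_+\mapsto w_++s\,w_-$. This changes none of $\Cl$, $\bar\kk$, $G$, and it turns the
character into $(c,-t,1)$ with $t=2cs+s^2$. In both cases $\wt K(\la)$ is an $\Oc\ot_R\U(\g)$-module
with reduction $K(\la)$ modulo $s$. Therefore $e_L\wt K(\la)$ is free over $\Oc'$ of rank $[K(\la):L]$.

\begin{lem}\label{lem:cartan}
The rank of $e_{L'}\Hc e_L$ over $\Oc$ is $\sum_\la[K(\la):L]\,[K(\la):L']$.
If $\chi\ne0$, then $\Hc$ acts faithfully on $\bigoplus_{L,\la}e_L\wt K(\la)$.
\end{lem}

\begin{proof}
The modules $K_F(\mu)=F\ot\wt K(\mu)$ are absolutely irreducible by \eqref{fac}. For $\chi=0$ one first
twists by $w_-\mapsto w_--w_+/(2s)$. They are pairwise non-isomorphic already over $\kk$.
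Induction in stages through $\bb$ gives a filtration of $F\ot\Pc(\la)$ in which $K_F(\mu)$ occurs
\[
[\Lambda(A\ot B)\ot L^0(\la):L^0(\mu)]=\dim K(\mu)_\la=\dim_F\Hom\big(F\ot\Pc(\la),K_F(\mu)\big)
\]
times; the first equality uses self-duality. Hence $F\ot\Pc(\la)$ is semisimple. So is its
summand $F\ot\Pc_L$, which therefore contains $K_F(\mu)$ with multiplicity $[K(\mu):L]$.
Both claims follow, since $\Hc$ is free over $\Oc$, and $\Oc\to F$ is injective for $\chi\neq 0$.
\end{proof}

A typical Kac module is irreducible and is not a composition factor of any other Kac module.
For $\chi\ne0$ this was shown in Sec.~\ref{sub:kac}; for $\chi=0$ see Sec.~\ref{sub:pr}.
By Lemma~\ref{lem:cartan} it gives a direct factor $\Oc$ of $\Hc$. This proves the statements of
Theorem~A about typical weights. In the rest of this section, $\Hc$ denotes the complementary factor,
and $e_i=e_{L_i}$.

\subsection{Nonzero central characters}

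\begin{prop}\label{prop:green}
Let $\chi=(c,0,1)$ with $2c\in\ZZ_+$. Then $\Hc\cong\Oc\ot_{\CC[t]}\Ac_I$.
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:kac} and \ref{lem:cartan}, the rank of $e_l\Hc e_i$ is $2$, $1$ or $0$ according as
$|l-i|$ is $0$, $1$ or larger. The action on $e_i\wt K_i$ and $e_i\wt K_{i+1}$ embeds $e_i\Hc e_i$ in
$\Oc'\times\Oc'$. Choose generators $x_i$ of $e_{i+1}\Hc e_i$ and $y_i$ of $e_i\Hc e_{i+1}$. They act by
zero on all the lattices except $\wt K_{i+1}$, so $y_ix_i=(0,\tau)$ for some $\tau\in\Oc'$. The equality
$x_iy_ix_i=\tau x_i$ shows that $\tau\in\Oc$. It is not a unit, because the local ring $e_i\Hc e_i$ does
not contain the idempotent $(0,1)$.

Take the pair $A_\ve,B_{\ve'}$ in $K_{i+1}^\flat$ provided by Lemma~\ref{lem:kac}. For $M\in\Cc$ consider
the multiplicity spaces of their two types in $M^\flat$. The components of $G$ define natural maps
between these spaces in both directions. By \eqref{fac}, their product on $\wt K_{i+1}$ is a nonzero
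constant times $d^2/4-(c+s)^2=-t$.

The multiplicity space of a $\bar\kk$-module $L^0$ in $M^\flat$ is a natural direct summand of
$\Hom_\kk(\Sigma\ot L^0,M)$. As a functor it is therefore a finite sum of functors $e_L$. On
$\wt K_{i+1}$ each of our two multiplicity spaces has rank one. So exactly one summand survives in each,
namely $e_i$ in one and $e_{i+1}$ in the other. The corresponding components of our maps are multiples
of $x_i$ and $y_i$. Hence $\tau$ divides $t$, and after rescaling $y_i$ we have $\tau=t$.

The relations \eqref{relA} now hold, since they hold on all the lattices. The ring $e_i\Hc e_i$ has
rank two and contains $(1,1)$ and $(0,t)$. It therefore lies in $\Oc\times\Oc$. Being local, it consists
of pairs congruent modulo $t$, so it is spanned by $e_i$ and $y_ix_i$. Thus the elements
$e_i,x_i,y_i,y_ix_i$ form an $\Oc$-basis of $\Hc$. The same paths span $\Ac_I$ over $\CC[t]$, which
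completes the proof.
\end{proof}

This proves parts 1 and 2 of Theorem~A.

\begin{cor}\label{cor:ind}
Let $\chi=(c,0,1)$. A complete list of pairwise non-isomorphic finite-dimensional indecomposable modules
on which the center acts by $\chi$ consists of the typical Kac modules and, if $2c\in\ZZ$, of
\begin{enumerate}
\item the projective modules $\overline\Pc_i$, $i\in I$, with layers
$L_i$, $L_{i-1}\oplus L_{i+1}$, $L_i$;
\item the irreducible modules $L_i$, $i\in I$;
\item for each pair $i<l$ in $I$, two modules with composition factors $L_i,L_{i+1},\dots,L_l$, which
lie alternately in the top and in the socle.
\end{enumerate}
For $\chi=(0,0,1)$ we have $\dim\overline\Pc_i=16(i+1)^2+16(i+2)^2$, and the modules in part~3 have
dimension $\sum_{n=i}^l8(n+1)(n+2)$.
\end{cor}

\begin{proof}
We need the indecomposable modules over $\Ac_I/(t)$. Its indecomposable projectives $\overline\Pc_i$ have
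simple socle spanned by $y_ix_i$, and they are injective. An indecomposable module on which $y_ix_i\ne0$
contains $\overline\Pc_i$ and so equals it. On the other indecomposables all paths of length two vanish.
These modules correspond to representations of the separated quiver, which consists of two lines with
alternating orientation. By Gabriel's theorem \cite{gab} they are given by intervals.
\end{proof}

\subsection{The principal block}\label{sub:pr}

Let $\chi=0$. The irreducible finite-dimensional $\psl(2|2)$-modules are the $K(m,n)$ with $m\ne n$, the
trivial module $L_0$, and modules $L_i$, $i\geqslant1$, with
\[
L_i|_\kk\cong2L^0(i,i)\oplus L^0(i+1,i-1)\oplus L^0(i-1,i+1);
\]
see \cite{kac} and \cite[Sec.~2.2]{gqs}. The module $L_1$ is the adjoint representation.
All $\kk$-constituents $[m,n]$ of $K(i,i)$ have $m-n\in\{0,\pm2\}$, while each typical Kac module has a
constituent with $|m-n|\geqslant3$. So only the $L_l$ occur in $K(i,i)$. Comparing characters, we get
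\begin{gather*}
[K(0,0)]=2[L_0]+[L_1],\qquad [K(1,1)]=2[L_0]+2[L_1]+[L_2],\\
[K(i,i)]=[L_{i-1}]+2[L_i]+[L_{i+1}]\qquad(i\geqslant2).
\end{gather*}
By Lemma~\ref{lem:cartan}, the rank $r_{il}=r_{li}$ of $e_l\Hc e_i$ is given by
\begin{equation}\label{ranks}
r_{00}=8,\quad r_{01}=6,\quad r_{02}=2,\qquad
r_{ii}=6,\quad r_{i,i+1}=4,\quad r_{i,i+2}=1\quad(i\geqslant1),
\end{equation}
and it is zero in the remaining cases.

Write $M\in\Cc$ as $\bigoplus M_{m,n}\ot S^mA\ot S^nB$. For $\xi\in A$ let $\xi^+$ be multiplication by
$\xi$ in the symmetric algebra $S(A)$, and let $\xi^-$ be the derivation $\xi'\mapsto\br{\xi}{\xi'}$.
Define $\eta^\pm$ in the same way. By the Clebsch--Gordan rule,
\begin{equation}\label{step}
Q(\xi,\eta,w)=X_w\,\xi^+\eta^++X'_w\,\xi^+\eta^-+Y'_w\,\xi^-\eta^++Y_w\,\xi^-\eta^-
\end{equation}
for unique {\em step operators} $X_w,X'_w,Y'_w,Y_w$, linear in $w$. They shift $(m,n)$ by $(1,1)$,
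$(1,-1)$, $(-1,1)$, $(-1,-1)$, respectively. Since $\Pc(\la)$ is generated by $L^0(\la)$, their products
span all natural transformations $M_\la\to M_\mu$ over $\Oc$.

From now on, let all irreducible subquotients of $M$ be among the $L_i$. Then $M_{m,n}=0$ unless
$m-n\in\{0,\pm2\}$. Put $M_0=M_{0,0}$ and $M_i=M_{i+1,i-1}$ for $i\geqslant1$. Since
$\dim(L_l)_i=\delta_{il}$, we may identify $M_i$ with $e_iM$.

The map $X':M_{1,1}\to\Hom(W,M_1)$ is an isomorphism. Indeed, both sides are exact in $M$ and vanish on
$L_i$ for $i\ne1$. On $L_1$ both are two-dimensional, and the map is injective by \eqref{QQ}. This proves
the claim for $M$ of finite length, and hence in general by passing to the limit. We may therefore define
$\iota_w:M_1\to M_{1,1}$ by $X'_w\iota_{w'}=\br{w}{w'}$. By \eqref{pl},
\begin{equation}\label{iota}
\iota_wX'_{w'}-\iota_{w'}X'_w=-\br{w}{w'}\qquad\text{on }M_{1,1}.
\end{equation}
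Define elements of $\Hc$ as follows, with $i\geqslant1$:
\begin{equation}\label{arrows}
\begin{aligned}
x_w&=X_w:M_i\to M_{i+1},&\qquad y_w&=(i+1)(i+2)\,Y_w:M_{i+1}\to M_i,\\
u_w&=X'_wX_w:M_0\to M_1,& v_w&=Y_w\iota_w:M_1\to M_0 .
\end{aligned}
\end{equation}
In Appendix~\ref{app:pr} we verify that they satisfy \eqref{B1}--\eqref{B4}, and that $X'_wX_{w'}$ on $M_0$
and $Y_w\iota_{w'}$ on $M_1$ are symmetric in $w,w'$. We obtain a homomorphism
$\phi:\Oc\ot_R\Bc\to\Hc$.

\begin{lem}\label{lem:onto}
The homomorphism $\phi$ is surjective.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:order} it suffices to consider ordered products $Y^pY'^{\,q}X'^{\,r}X^s$, where each
factor has its own argument. Let $i,l\geqslant1$.

A nonzero ordered product defined on $M_i$ has $r=0$, since $M_{m,n}=0$ for $m-n=4$. If it maps to $M_l$,
then $q=0$, so it is a word in $x$ and $y$.

If it maps $M_i$ to $M_0$, then $q=1$. By \eqref{comm} we can move $Y'$ to the left until it acts on $M_1$.
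On $M_1$, \eqref{iota} expresses $YY'$ through products $v\,X'Y'$. By \eqref{at20}, $X'Y'$ lies in the image
of $\phi$.

A nonzero ordered product $M_0\to M_l$ has $r=1$ and $q=0$. By \eqref{comm} we can move $X'$ to the right
until it acts on $M_{1,1}$. The result is a combination of words in $x,y$ multiplied on the right by $u$.

Finally, a nonempty product $M_0\to M_0$ passes through $M_{1,1}$. By \eqref{iota} it is a sum of
compositions $M_0\to M_1\to M_0$, whose factors have been treated.
\end{proof}

\begin{lem}\label{lem:span}
The $R$-module $e_l\Bc e_i$ is generated by $r_{il}$ elements.
\end{lem}

\begin{proof}
The algebra $\Bc$ is graded, with arrows in degree one and $C,K,P$ in degree two. By Nakayama's lemma we
may set $Z=0$ and bound dimensions. Relation \eqref{B3} eliminates all subwords $uv$, and \eqref{B2} moves
each $y$ to the left of each $x$. The $x_w$ anticommute, as do the $y_w$. Hence the paths between positive
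vertices are spanned by the words $y^px^q$, which contribute at most $\binom2p\binom2q$ dimensions. This
gives the bounds $6,4,1$.

Consider paths starting at $0$. Since $x_wu_w=0$, we can write $x_{w'}u_w=\br{w'}{w}\rho_w$ with $\rho_w$
linear in $w$. Likewise $v_wy_{w'}=\br{w}{w'}\rho'_w$. Also
\[
0=x_{w'}x_wu_w=\br{w'}{w}\,x_{w_+}x_{w_-}u_w,
\]
so all words $xxu$ vanish. Thus $\dim e_2\Bc e_0\leqslant2$, and $e_l\Bc e_0=0$ for $l>2$.

By \eqref{B4}, the left hand side of
\[
u_{w''}v_wu_{w'}=-\br{w''}{w}\br{w''}{w'}\,y_w\rho_{w'}
\]
is symmetric in $w,w'$. Hence so is $y_w\rho_{w'}$, and $\dim e_1\Bc e_0\leqslant3+3$.
Multiplying this symmetry by $v_{w''}$ and using \eqref{pl}, we get $\rho'_{w''}\rho_{w''}=0$. So the words
$vyxu$ span at most one dimension. The words $vu$ span at most six by \eqref{B4}, and
$\dim e_0\Bc e_0\leqslant1+6+1$.

Paths ending at $0$ are covered by the anti-automorphism $x\leftrightarrow y$, $u\mapsto v$, $v\mapsto-u$.
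All the bounds agree with \eqref{ranks}.
\end{proof}

A surjection from an $\Oc$-module with $r$ generators onto a free module of rank $r$ is an isomorphism.
Hence $\phi$ is an isomorphism. The quivers of $\Ac_I$ and $\Bc$ are connected, so each gives a single block.
This completes the proof of Theorem~A.

Setting $C,K,P$ and the arrows $x,y,v$ equal to zero leaves the Kronecker quiver with three arrows. Thus the
principal block is wild even over $\psl(2|2)$.

\section{Irreducible representations of arbitrary dimension}\label{sec:irr}

In this section $\chi=(0,0,1)$, so that $G=-\frac12(D\ga+\ga D)$. Let $\Wc'$ be the algebra obtained by
adjoining the parity operator to $\Wc$. Graded $\g$-modules then correspond to $\Wc'$-modules.
Let $V$ be a $\kk$-module with $\Omega_1=a^2$ and $\Omega_2=b^2$. On $K(V)^\flat$ we have, by \eqref{D},
\begin{equation}\label{DG}
\bar\Omega_1+\bar\Omega_2=a^2+b^2+1+2D,\qquad DG-GD=\tfrac12(a^2-b^2)\,\ga\,\Gamma .
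\end{equation}
By Dixmier's version of Schur's lemma, the Casimir elements are scalars on every irreducible $V$.

\begin{lem}\label{lem:emb}
Up to parity shift, each irreducible $\g$-module $L$ with character $\chi$ embeds in $K(V)$ for some
irreducible $V$.
\end{lem}

\begin{proof}
We follow the argument of \cite{cm}. The $\kk$-module $L/\g_+L$ is finitely generated. It is nonzero because
$\g_+$ acts nilpotently. Let $V$ be a homogeneous irreducible quotient of it. Then $L$ embeds in the module
coinduced from the $\bb$-module $V$. The projection $K(V)=\Cl\ot V\to V$ onto the top degree of $\Cl$ is a
$\bb$-homomorphism. It identifies $K(V)$ with that coinduced module, since the top coefficient of a product
is a nondegenerate pairing on $\Cl$.
\end{proof}

\begin{lem}\label{lem:typ}
Let $V$ be irreducible with $a^2\ne b^2$. Then $K(V)$ is irreducible and determines $V$. Moreover, either
$\bar\Omega_1$ is not a scalar on the even part of $K(V)^\flat$, or $\bar\Omega_2$ is not a scalar on its odd part.
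\end{lem}

\begin{proof}
The scalars $a^2$ and $b^2$ are the values of $\bar\Omega_1$ on the odd part and of $\bar\Omega_2$ on the even part.
By \eqref{DG}, the operators $D$ and $\ga$ are given by elements of $\Wc'$ which depend only on these scalars.
Hence so is the action of $\End\Sigma\ot\U(\kk)$ on $\Sigma\ot V$. This proves the first claim. If the second
failed, then $D_A$ and $D_B$ would be scalars by \eqref{D}. Then $V$ would be trivial and $a^2=b^2=1$.
\end{proof}

Now let $a^2=b^2=\al^2$ with $\al\ne0$. The idempotent $\pi_\al=\frac12(1+D/\al)$ commutes with $\Wc'$ by
\eqref{DG}. Define the summand $S(\al,V)$ of $K(V)$ by
\[
S(\al,V)^\flat=\pi_\al(\Sigma\ot V).
\]
By \eqref{D}, the pair $(\bar\Omega_1,\bar\Omega_2)$ acts on it as
\begin{equation}\label{cas}
\big((\al+1)^2,\al^2\big)\ \text{ on the even part},\qquad
\big(\al^2,(\al+1)^2\big)\ \text{ on the odd part}.
\end{equation}
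We regard $\pi_\al$ as an element of $\Ec_\al=\End\Sigma\ot\U(\kk)/(\Omega_1-\al^2,\Omega_2-\al^2)$.

\begin{lem}\label{lem:corner}
The algebra $\Wc'$ acts on the modules $S(\al,V)^\flat$ through a surjection onto $\pi_\al\Ec_\al\pi_\al$.
The irreducible modules over this algebra are the $S(\al,V)^\flat$ with $V$ irreducible, except that
$S(-1,V)=0$ for trivial $V$. For fixed $\al$, non-isomorphic $V$ give non-isomorphic modules.
\end{lem}

\begin{proof}
Write $\pi=\pi_\al$. We have $\Ec_\al=\U(\bar\kk)\cdot\End\Sigma$, and $\End\Sigma$ is spanned by the elements
$1,\Gamma,j,j',\ga,\ga\Gamma$. By \eqref{G} and \eqref{D},
\[
\pi\ga\pi=-\frac{G\pi}{\al},\qquad \pi j\pi=\frac{\bar J(1+\Gamma)\pi}{2\al},\qquad
\pi j'\pi=\frac{\bar J'(1-\Gamma)\pi}{2\al}.
\]
This proves surjectivity. For any idempotent $\pi$ in an algebra $\Ec$, the map $N\mapsto\pi N$ is a bijection
from the irreducible $\Ec$-modules not killed by $\pi$ to the irreducible $\pi\Ec\pi$-modules. The irreducible
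$\Ec_\al$-modules are the $\Sigma\ot V$. Such a module is killed by $\pi$ exactly when $D=-\al$ on it, that is,
when $V$ is trivial and $\al=-1$.
\end{proof}

For $\al\ne0,-1$, let $T_\al V$ be the subspace of $A\ot B\ot V$ on which $D_A=D_B=\al$. Both Casimir elements
act on it by $(\al+1)^2$. If $V$ is irreducible, then so is $T_\al V$. To see this, apply the proof of
Lemma~\ref{lem:corner} with $\End A$ and then $\End B$ in place of $\End\Sigma$.

\begin{lem}\label{lem:trans}
Let $V$ be irreducible with $a^2=b^2=\al^2$.
\begin{enumerate}
\item If $\al\ne0,-1$, then $S(\al,V)\cong\Pi S(-\al-1,T_\al V)$.
\item If $\al=0$, then each irreducible submodule of $K(V)$ is, up to parity shift, of the form $S(\pm1,V'')$
with $V''$ irreducible.
\end{enumerate}
\end{lem}

\begin{proof}
Embed $A\ot B\ot V$ in $K(V)$ by $\xi\ot\eta\ot z\mapsto\psi(\xi,\eta)\ot z$. By \eqref{QQ} and \eqref{DJ}, the
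element $Q(\xi',\eta',w_+)$ sends $\zeta\in A\ot B\ot V$ to the contraction of $\frac12(D_A-D_B)\zeta$ with
$\xi'\ot\eta'$. So each $\kk$-submodule $V'\subset\ker(D_A-D_B)$ gives a homomorphism $f:\Pi K(V')\to K(V)$.
On the reduced modules it is
\[
\sigma\ot(\xi\ot\eta\ot z)\mapsto\ga(\xi,\eta)\sigma\ot z .
\]
Thus the image of $f^\flat$ is spanned by the contractions of $V'$ with vectors of $A$ and with vectors of $B$.

For part 1 take $V'=T_\al V$. The image of $f$ is a nonzero submodule of $S(\al,V)$, so it equals $S(\al,V)$.
We have $K(V')=S(\al+1,V')\oplus S(-\al-1,V')$. By \eqref{cas}, the value of $\bar\Omega_1+\bar\Omega_2$ on the
first summand differs from its value on $S(\al,V)$, because $\al\ne-1$. Hence $f$ maps the second summand
isomorphically onto $S(\al,V)$.

For part 2 we have $D^2=0$. Take $V'=D_AD_B(A\ot B\ot V)$, on which both Casimir elements equal $1$.
The contractions of $D_A(A\ot V)$ span a nonzero submodule of $V$, hence all of $V$. The same holds for $B$.
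So the image of $f^\flat$ is $D(\Sigma\ot V)$.

Let $L\subset K(V)$ be irreducible. By \eqref{DG}, $L^\flat$ is stable under $D$. So it contains a homogeneous
vector $\zeta\ne0$ with $D\zeta=0$, say $\zeta\in A\ot V$. By \eqref{D}, the vectors $2\bar J\zeta=Dj\zeta$ lie in
$L^\flat\cap D(\Sigma\ot V)$. They are not all zero: otherwise $V$ would contain a two-dimensional irreducible
$\sll(A)$-module, contrary to $a=0$. Thus $L$ lies in the image of $f$. Up to parity, it is therefore a subquotient
of $S(1,V')$ or of $S(-1,V')$, and Lemma~\ref{lem:corner} applies.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Lemmas~\ref{lem:emb}--\ref{lem:trans}, the irreducible modules are, up to parity, the $K(V)$ with $a^2\ne b^2$
and the nonzero $S(\al,V)$ with $\al\ne0$. The set $\Theta$ is a fundamental domain for $a\mapsto1-a$, and it
contains $1$. Hence Lemma~\ref{lem:trans} allows us to assume $-\al\in\Theta$. So the list is complete.

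By Lemma~\ref{lem:typ} and \eqref{cas}, a module $K(V)$ of the first family is not isomorphic to a module of the
second family, nor to the parity shift of any listed module. It also determines $V$.

In the second family, the scalar $\al^2+(\al+1)^2$ determines $\al\in-\Theta$. Isomorphisms for a fixed $\al$ are
covered by Lemma~\ref{lem:corner}. An isomorphism $S(\al,V)\cong\Pi S(\al,V')$ forces $\al^2=(\al+1)^2$ by
\eqref{cas}, so $\al=-\frac12$. In that case Lemmas~\ref{lem:corner} and \ref{lem:trans} show that it exists if and
only if $V'\cong T_{-1/2}V$.
\end{proof}

\appendix

\section{Relations for the step operators}\label{app:step}

We write $XY$ for the bilinear expression $(w,w')\mapsto X_wY_{w'}$, and similarly for the other products.
For such an expression $E$ put
\[
E^{\rm s}=E(w,w')+E(w',w),\qquad E^{\rm a}=E(w,w')-E(w',w).
\]
Set $\omega=\br{w}{w'}$ and $Z=Z(w,w')$. A product which passes through a negative index is zero.

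\begin{lem}
On $M_{m,n}$ we have $X_w^2=X_w'^{\,2}=Y_w'^{\,2}=Y_w^2=0$. Let $(E,\wt E)$ be $(XX',X'X)$ or $(Y'Y,YY')$ with $r=n$,
or else $(XY',Y'X)$ or $(X'Y,YX')$ with $r=m$. Then
\begin{equation}\label{comm}
E^{\rm s}+\wt E^{\rm s}=0\quad(r\geqslant1),\qquad r\,E^{\rm a}=(r+2)\,\wt E^{\rm a}.
\end{equation}
Moreover,
\begin{align}
(XY+YX+X'Y'+Y'X')^{\rm s}&=0\qquad(m,n\geqslant1),\label{l1}\\
\big(mn\,XY+(m+2)(n+2)\,YX\qquad\qquad\qquad\qquad&\notag\\
{}-m(n+2)\,X'Y'-(m+2)n\,Y'X'\big)^{\rm s}&=4Z,\label{l2}\\
\big(-n\,XY+(n+2)\,YX+(n+2)\,X'Y'-n\,Y'X'\big)^{\rm a}&=2\omega\qquad(m\geqslant1),\label{l3}\\
\big(-m\,XY+(m+2)\,YX-m\,X'Y'+(m+2)\,Y'X'\big)^{\rm a}&=-2\omega\qquad(n\geqslant1).\label{l4}
\end{align}
\end{lem}

\begin{proof}
On $S^mA$ we have
\[
\xi^+\xi'^-=J(\xi,\xi')-\tfrac m2\br{\xi}{\xi'},\qquad
\xi^-\xi'^+=J(\xi,\xi')+\tfrac{m+2}2\br{\xi}{\xi'},
\]
and similarly on $S^nB$. Substitute \eqref{step} into \eqref{QQ}. The components which change both $m$ and $n$ give
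the vanishing of the squares. Those which change exactly one of them give \eqref{comm}. In the component which
preserves $(m,n)$, the coefficients of $JJ'$, $\br{\xi}{\xi'}\br{\eta}{\eta'}$, $J\br{\eta}{\eta'}$ and
$\br{\xi}{\xi'}J'$ give \eqref{l1}--\eqref{l4}.
\end{proof}

\begin{lem}\label{lem:order}
Every product of step operators on $M_{m,n}$ is an $R$-linear combination of ordered products
$Y^pY'^{\,q}X'^{\,r}X^s$.
\end{lem}

\begin{proof}
Order the letters by $Y<Y'<X'<X$. Relation \eqref{comm} expresses each $E$ through $\wt E$; for $r=0$ we have $E=0$.
For $m,n\geqslant1$, equations \eqref{l1}--\eqref{l4} express $XY$ and $X'Y'$ through $YX$, $Y'X'$ and elements of
$R$, since both determinants equal $\pm2m(n+1)$. For $n=0<m$ we have $XY=0$, and $X'Y'$ is found from \eqref{l2} and
\eqref{l3}. For $m=0$ both products vanish. Each replacement either shortens the word or increases it
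lexicographically, reading from the right. So the process terminates.
\end{proof}

\section{Relations in the principal block}\label{app:pr}

We verify \eqref{B1}--\eqref{B4} for the operators \eqref{arrows}. It is enough to do this when $M$ is projective,
so we assume that $M$ is free over $\Oc$.

The relations $x_w^2=y_w^2=0$ are clear. By \eqref{comm} with $r=0$, the expression $u(w,w')=X'_wX_{w'}$ on $M_0$ is
symmetric. By \eqref{comm} with $r=1$, we have $x_wu_w=-X'_wX_w^2=0$.

On $M_i$ with $i\geqslant2$ we have $(m,n)=(i+1,i-1)$ and $Y'X'=0$. Eliminating $X'Y'$ from \eqref{l1}--\eqref{l4} gives
\[
i(i+1)(XY)^{\rm s}+(i+1)(i+2)(YX)^{\rm s}=2Z,\qquad i\,(XY)^{\rm a}=(i+2)(YX)^{\rm a}.
\]
These two equations are equivalent to \eqref{B2}.

For the other relations we need the following special cases of Appendix~\ref{app:step}:
\begin{alignat}{2}
X'_wY'_{w'}&=\tfrac12(\omega-Z)+\tfrac12\,Y_wX_{w'}+\tfrac32\,Y_{w'}X_w\qquad&&\text{on }M_{2,0},\label{at20}\\
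X_wY_{w'}&=\tfrac12(\omega+Z)-3\,Y_{w'}X_w+(Y'X')^{\rm a}\qquad&&\text{on }M_{1,1},\label{at11}\\
X'_wX_{w'}&=-\tfrac13\,X_wX'_{w'}-\tfrac23\,X_{w'}X'_w&&\text{on }M_{1,1},\label{at11b}\\
X'_wY_{w'}&=\tfrac12\,Y_wX'_{w'}-\tfrac32\,Y_{w'}X'_w&&\text{on }M_{2,2}.\label{at22}
\end{alignat}
Put $v(w,w')=Y_w\iota_{w'}$, and let $\be(w,w')=Y_wX_{w'}$ on $M_1$. In
\[
u_w\,v(w_1,w_2)=X'_w\,(X_wY_{w_1})\,\iota_{w_2}
\]
we expand the middle factor by \eqref{at11}. The first of its three terms contributes
\[
\tfrac12\br{w}{w_2}\big(\br{w}{w_1}+Z(w,w_1)\big).
\]
By \eqref{at22} and \eqref{at11b}, the second contributes
\[
\tfrac12\br{w}{w_2}\big(\be(w,w_1)-9\be(w_1,w)\big)+\br{w_1}{w_2}\,\be(w,w).
\]
The third contributes $\br{w_1}{w_2}X'_wY'_w-\br{w}{w_2}X'_wY'_{w_1}$, which we evaluate by \eqref{at20}. The sum is
\begin{equation}\label{uv}
u_w\,v(w_1,w_2)=\br{w}{w_2}\,\theta(w,w_1)-\tfrac12\br{w_1}{w_2}\,\theta(w,w),
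\end{equation}
where $\theta(w,w')=Z(w,w')-6\be(w',w)=Z(w,w')-y_{w'}x_w$. Taking $w_1=w_2$ gives \eqref{B3}.

The operators $u_w$ have no common kernel on $M_0$. Indeed, a vector in the common kernel is killed by all $X_w$,
because $X'$ is injective on $M_{1,1}$. It is then killed by $\kk$ and by the odd part of $\g$, hence by the center.
Since $M$ is free over $\Oc$, the vector is zero.

The right hand side of \eqref{uv} is symmetric in $w_1,w_2$ by \eqref{pl}. So $v(w_1,w_2)$ is symmetric. Also,
by \eqref{B3} and \eqref{B2},
\[
u_{w'}v_wy_w=\br{w'}{w}\big(Z(w',w)\,y_w-y_wx_{w'}y_w\big)=\br{w'}{w}\,y_wy_wx_{w'}=0.
\]
Hence $v_wy_w=0$, which completes \eqref{B1}.

Finally, \eqref{iota} gives, on $M_0$,
\[
-\br{w}{w'}\,Y_{w_1}X_{w_2}=v(w_1,w)\,u(w',w_2)-v(w_1,w')\,u(w,w_2).
\]
Add the cases $(w_1,w_2)=(w,w')$ and $(w',w)$. The mixed terms cancel, since $u$ and $v$ are symmetric.
On $M_0$ we have $(YX)^{\rm s}=Z$ by \eqref{l2}, and so we obtain \eqref{B4}.

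\end{document}
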